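\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{CONFORMALLY FLAT SOURCES OF THE LEVI-CIVITA SPACETIME: EXISTENCE AND SHARP BOUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Levi-Civita spacetimes can be matched smoothly to a conformally flat source. Contrary to a theorem in the literature, regular static cylinders of this kind exist, and they do so exactly when the mass parameter lies in $-1/2<\sigma<1/4$. The same is true with a cosmological constant $\Lambda$. We then study, for $\sigma<1/2$ and $\sigma\neq0$, simply connected and null complete sources with no assumed symmetry. The boundary is shown to be a static circular cylinder. For $\Lambda=0$ the null and strong energy conditions can be satisfied exactly when $0<\sigma<1/4$, and the weak one exactly when $0<\sigma\le\sigma_*\approx0.21$. The dominant energy condition is violated by every such source with $\Lambda\le0$.
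\end{abstract}

\newpage
\section{Introduction}

The vacuum field outside a static cylinder, found by Levi-Civita \cite{LC}, depends on a mass parameter $\sigma$ and on a conicity. The meaning of these constants has been sought mainly by constructing sources (see \cite{Philbin,Bicak} and references therein). In spherical symmetry the simplest source, the interior Schwarzschild solution, is conformally flat, and it is natural to look for a cylindrical counterpart.

Herrera, Le Denmat, Marcilhacy and Santos \cite{HLMS} found conformally flat static cylinders with a regular axis, and concluded that no such cylinder can be matched to the Levi-Civita metric. This conclusion was used in \cite{DHPS} to exclude stationary sources, and it continues to be quoted \cite{AF}. Brito, da Silva, Mena and Santos \cite{BSMS} extended it to the Linet--Tian metric \cite{Linet,Tian} with $\Lambda<0$. For $\Lambda>0$ they gave matched examples with $0<\sigma<1/4$, among them the Einstein universe, which had been matched earlier by Griffiths and Podolsk\'y \cite{GP}. Separate obstructions are known for Robertson--Walker \cite{SV,Mars} and for shear-free collapsing \cite{DHMS} interiors, and these are not in question here.

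This work has two aims. The first is to show that the non existence statements of \cite{HLMS,DHPS,BSMS} are incorrect, and to replace them by a necessary and sufficient condition for matching, valid for all $\sigma$ and $\Lambda$. The second is to find the obstructions that do hold. These turn out to be independent of the symmetry assumed in those papers: the source may depend on all four coordinates, it may have any energy momentum tensor, and its boundary may move or be deformed. For $\Lambda=0$, $\sigma<1/2$, $\sigma\ne0$ and any conicity, we obtain the following complete answer for simply connected, null complete sources.
\begin{center}
\begin{tabular}{ll}
\hline
Energy condition & A conformally flat source exists\\
\hline
none & if and only if $-1/2<\sigma<1/4$\\
null or strong & if and only if $0<\sigma<1/4$\\
weak & if and only if $0<\sigma\le\sigma_*\approx0.21$\\
dominant & for no $\sigma$\\
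\hline
\end{tabular}
\end{center}
The first and last lines also hold for $\Lambda<0$.

Section 2 describes the static interior, and section 3 the exterior and the junction conditions. In section 4 we solve the matching problem and construct the sources. In section 5 the symmetry assumptions are removed, and section 6 contains the non existence results. We end with some conclusions.

\section{Interior spacetime}

The field equations are $G+\Lambda g=\kappa T$. We begin with the static cylindrically symmetric metric
\begin{equation}
ds^2=-A^2dt^2+B^2(dr^2+dz^2)+C^2d\phi^2,\qquad 0\le r\le r_\Sigma,
\label{int}
\end{equation}
where $A,B,C$ depend on $r$ and $\phi$ has period $2\pi$. Put $h=C/B$. Regularity of the axis requires $h(0)=0$, $h'(0)=1$ and $A'(0)=B'(0)=0$.

After division by $B^2$, (\ref{int}) is the product of the $z$ line and a three dimensional metric. Such a product is conformally flat if and only if the three dimensional factor has constant curvature, say $-k$. With the regularity conditions this gives
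\begin{equation}
A=A_0h'B,\qquad C=hB,\qquad h''=kh,\qquad h'^2-kh^2=1,
\label{cf}
\end{equation}
where $A_0>0$ is a constant and $h'>0$ on $[0,r_\Sigma]$. The function $B$ is arbitrary. The constant $k$ may have either sign or vanish; the solutions of \cite{HLMS} have $k>0$.

For $k>0$ we can rescale the coordinates and write
\begin{equation}
g=u^{-2}\hat g,\qquad
\hat g=-\cosh^2x\,d\tau^2+dx^2+\sinh^2x\,d\theta^2+d\zeta^2 .
\label{model}
\end{equation}
We denote by $\widehat M$ the solid cylinder $0\le x\le X$, with $\tau,\zeta\in\mathbb R$ and $\theta$ of period $2\pi$. The metric $\hat g$ is the product of three dimensional anti-de Sitter space and a line, and its Einstein tensor is $\hat g+2d\zeta^2$. Hence, for any positive function $u$ of the four coordinates,
\begin{equation}
G=\hat g+2\,d\zeta^2+\frac2u\left(\hat\nabla^2u-\hat g\,\hat\Box u\right)+\frac3{u^2}\,\hat g(\hat\nabla u,\hat\nabla u)\,\hat g ,
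\label{G}
\end{equation}
where $\hat\nabla^2$ is the Hessian. We shall use the abbreviations
\[
\alpha=\tanh x,\qquad \beta=\coth x .
\]
If $u=u(x)$ and $v=u'/u$, the density and principal stresses given by (\ref{G}) are
\begin{align}
\kappa\mu+\Lambda&=u^2\left(2v'+2\beta v-v^2-1\right),\label{mu}\\
\kappa P_r-\Lambda&=u^2\left(3v^2-2(\alpha+\beta)v+1\right),\label{Pr}\\
\kappa(\mu+P_\phi)&=2u^2(\beta-\alpha)v,\qquad
\kappa(\mu+P_z)=2u^2(1-\alpha v).\label{Pz}
\end{align}

\section{Exterior spacetime and junction conditions}

In terms of the proper radial distance $\varrho$, the Linet--Tian metric is \cite{Linet,Tian,GP}
\begin{equation}
ds^2=d\varrho^2+Q^{2/3}\left(-a^2\Pi^{2p_t-2/3}dt^2+b^2\Pi^{2p_z-2/3}dz^2+c^2\Pi^{2p_\phi-2/3}d\phi^2\right),
\label{ext}
\end{equation}
where $a,b,c>0$ and
\begin{equation}
(p_t,p_z,p_\phi)=\frac1N\big(2\sigma,\;2\sigma(2\sigma-1),\;1-2\sigma\big),\qquad N=1-2\sigma+4\sigma^2 .
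\end{equation}
Here $\ddot Q=-3\Lambda Q$, $Q(0)=0$, $\dot Q(0)=1$ and $\Pi=2Q/(1+\dot Q)$, a dot meaning $d/d\varrho$. For $\Lambda=0$ we have $Q=\Pi=\varrho$, which is the Levi-Civita metric. The constants $a$ and $b$ can be scaled away, and $c$ is the conicity. The vacuum always lies on the side of increasing $\varrho$.

Since $\dot\Pi/\Pi=1/Q$, the principal curvatures of a cylinder of constant $\varrho$ are
\begin{equation}
k_i=\frac{\dot Q+3p_i-1}{3Q},\qquad i=t,z,\phi .
\end{equation}
They satisfy
\begin{equation}
k_t+k_z+k_\phi=\frac{\dot Q}{Q},\qquad k_tk_z+k_zk_\phi+k_\phi k_t=-\Lambda,
\label{sym}
\end{equation}
\begin{equation}
k_\phi-k_t=\frac{1-4\sigma}{NQ},\qquad
k_\phi-k_z=\frac{1-4\sigma^2}{NQ},\qquad
k_t-k_z=\frac{4\sigma(1-\sigma)}{NQ}.
\label{diff}
\end{equation}
Let $e_\varrho,e_t,e_z,e_\phi$ be the orthonormal coordinate frame. Let $\mathcal R$ be the curvature operator on bivectors, with the sign for which its eigenvalues are sectional curvatures. For every permutation $(i,j,l)$ of $(t,z,\phi)$,
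\begin{equation}
\mathcal R(e_i\wedge e_j)=-k_ik_j\,e_i\wedge e_j,\qquad
\mathcal R(e_\varrho\wedge e_l)=-k_ik_j\,e_\varrho\wedge e_l .
\label{Rext}
\end{equation}

The Darmois conditions \cite{Darmois} require the continuity of the first and second fundamental forms of the boundary $\Sigma$. Suppose that (\ref{int}) at $r=r_\Sigma$ is joined to (\ref{ext}) at $\varrho=\varrho_\Sigma$, with the same $t,z,\phi$. The conditions are then the continuity of $g_{tt},g_{zz},g_{\phi\phi}$, together with
\begin{equation}
\frac{A'}{AB}=k_t,\qquad \frac{B'}{B^2}=k_z,\qquad \frac{C'}{BC}=k_\phi\qquad\mbox{on }\Sigma .
\label{junc}
\end{equation}

\section{Conformally flat sources satisfying Darmois conditions}

\subsection{Solution of the junction conditions}

From (\ref{cf}) and (\ref{junc}) we have on $\Sigma$
\begin{equation}
B(k_t-k_z)=\frac{kh}{h'},\qquad C(k_\phi-k_z)=h',\qquad C(k_\phi-k_t)=\frac1{h'} .
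\label{three}
\end{equation}
Therefore
\begin{equation}
k_\phi>k_t,\qquad k_\phi>k_z,\qquad C_\Sigma^2(k_\phi-k_t)(k_\phi-k_z)=1 .
\label{crit}
\end{equation}

Conversely, suppose that the exterior satisfies (\ref{crit}) at $\varrho_\Sigma$, with $C_\Sigma^2=g_{\phi\phi}$. Define $k=(k_t-k_z)(k_\phi-k_z)$ and $h_1=C_\Sigma(k_\phi-k_z)>0$. Then $h_1^2-kC_\Sigma^2=1$. So, whatever the sign of $k$, there is an $r_\Sigma$ with $h(r_\Sigma)=C_\Sigma$, $h'(r_\Sigma)=h_1$ and $h'>0$ on $[0,r_\Sigma]$. Take for $B$ any smooth, even, positive function with $B(r_\Sigma)=1$ and $B'(r_\Sigma)=k_z$. Then (\ref{junc}) holds, and $g_{tt}$ and $g_{zz}$ are made continuous by scaling $t$ and $z$.

By (\ref{diff}), the inequalities in (\ref{crit}) say that $-1/2<\sigma<1/4$, and the equation becomes
\begin{equation}
c=\frac{N\,Q^{2/3}\,\Pi^{1/3-p_\phi}}{\sqrt{(1-4\sigma)(1-4\sigma^2)}}\qquad\mbox{at }\varrho=\varrho_\Sigma .
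\label{radius}
\end{equation}
For $\Lambda\le0$ and $\sigma\ne0$ we have $\dot Q\ge1>p_\phi$. The logarithmic derivative of the right hand side, $(2\dot Q+1-3p_\phi)/3Q$, is then positive, and the right hand side increases from $0$ to $\infty$. We have thus proved the following.

\begin{theorem}\label{T1}
For any $\Lambda$, a regular, static, cylindrically symmetric, conformally flat source can be matched to (\ref{ext}) at $\varrho_\Sigma$ if and only if $-1/2<\sigma<1/4$ and (\ref{radius}) holds. If $\Lambda\le0$ and $\sigma\neq0$, then for each $\sigma$ in this range and each $c$ there is exactly one such radius.
\end{theorem}

We can now locate the disagreement with earlier work. In section 5 of \cite{HLMS} the matching is excluded because the equation $a_2r_\Sigma\coth(a_2r_\Sigma)=1-4\sigma^2$, where $a_2^2=k$, has no solution. The junction conditions of that paper give instead
\[
a_2\rho_\Sigma\coth(a_2r_\Sigma)=1-4\sigma^2 ,
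\]
where $\rho$ is the exterior radial coordinate used there. Since $r$ is measured from the regular axis and $\rho$ from the singularity of the vacuum metric, $r_\Sigma$ and $\rho_\Sigma$ cannot be equated. The same identification is made in equation (38) of \cite{BSMS}, where a relation between the radial differentials that holds only on $\Sigma$ is integrated from the origin. The non existence statement of \cite{DHPS} is deduced from \cite{HLMS}.

For $0<\sigma<1/4$ we have $k>0$. From now on, in this range, we choose the unit of length so that $(k_t-k_z)(k_\phi-k_z)=1$ on $\Sigma$. The source then has the form (\ref{model}), with $u=1$ and $u'=v_\Sigma$ at $x=X$, where
\begin{equation}
\alpha_\Sigma^2=\tanh^2X=\frac{4\sigma(1-\sigma)}{1-4\sigma^2},\qquad
(k_t,k_z,k_\phi)=(\alpha_\Sigma-v_\Sigma,\,-v_\Sigma,\,\beta_\Sigma-v_\Sigma).
\label{data}
\end{equation}
The first relation is an increasing bijection between $0<\sigma<1/4$ and $0<X<\infty$. It was obtained for particular solutions with $\Lambda>0$ in \cite{GP,BSMS}. From (\ref{sym}),
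\begin{equation}
3v_\Sigma^2-2(\alpha_\Sigma+\beta_\Sigma)v_\Sigma+1=-\Lambda ,
\label{ham}
\end{equation}
which is the condition $P_r=0$ on $\Sigma$.

Let $v_1(x)$ be the smaller root of $3v^2-2(\alpha+\beta)v+1$. It is positive for $x>0$ and extends to a smooth odd function. The quadratic is negative at $v=\alpha/2$ and at $v=1/3$, so $v_1$ is less than both. For $\Lambda\le0$, (\ref{sym}) also gives $3v_\Sigma<\alpha_\Sigma+\beta_\Sigma$. Hence
\begin{equation}
v_\Sigma\le v_1(X)<\min\left(\frac{\alpha_\Sigma}2,\frac13\right),\qquad v_\Sigma=v_1(X)\ \mbox{ if }\Lambda=0 .
\label{vbound}
\end{equation}

\subsection{Sources with non-negative pressures}\label{pos}

Let $\Lambda\le0$, $0<\sigma<1/4$ and $k_z\le0$ on $\Sigma$. The last condition means $v_\Sigma\ge0$, and it is automatic for $\Lambda=0$. We take the family with $P_r=P_\phi$ found in \cite{HLMS},
\[
u=u_0+u_1\cosh x,\qquad u_0=1-\frac{v_\Sigma}{\alpha_\Sigma}>0,\qquad u_1=\frac{v_\Sigma}{\sinh X}\ge0 ,
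\]
which has the required boundary values. Equations (\ref{mu})--(\ref{Pz}) and (\ref{ham}) give
\begin{gather*}
\kappa P_r=\kappa P_\phi=2u_0u_1(\sinh X\tanh X-\sinh x\tanh x),\\
\kappa(P_z-P_r)=2u_0u,\qquad
\kappa(\mu+P_r)=2u_1^2+\frac{2u_0u_1}{\cosh x}.
\end{gather*}
All these quantities are non-negative, so the null and strong energy conditions hold.

A counterexample to the theorem of \cite{HLMS} that can be checked in a few lines is
\begin{equation}
g=\frac{\hat g}{(\sqrt6+\cosh x)^2},\qquad \cosh^2X=\frac83,\qquad\Lambda=0 .
\label{example}
\end{equation}
At the boundary $(\alpha,\beta,v)=(5,8,2)/(2\sqrt{10})$. The principal curvatures are therefore positive multiples of $(3,-2,6)/7$, with a common factor, and these are the exponents $p_i$ for $\sigma=1/6$. The density $\kappa\mu=2\sqrt6\cosh x-3$ is positive.

\subsection{Sources with non-negative density}\label{dens}

Let $\Lambda=0$, and write $m[v]=2v'+2\beta v-v^2-1$, so that $\kappa\mu=u^2m[v]$. The regular solution of $m[v]=0$ is
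\begin{equation}
v_0=-\frac{2\psi_0'}{\psi_0},\qquad \psi_0=P_{-1/2}(\cosh x),\qquad \psi_0''+\beta\psi_0'+\tfrac14\psi_0=0 .
\end{equation}
The Legendre function $\psi_0$ is positive, and the equation shows that it decreases. So $v_0>0$ for $x>0$.

We compare $v_0$ with $v_1$. Differentiating the quadratic equation for $v_1$ gives $v_1'=v_1(\beta-\alpha)^2/(\alpha+\beta-3v_1)$, and hence
\[
m[v_1]=2(v_1'+v_1^2-\alpha v_1)
=\frac{2v_1\left[(\beta-\alpha)^2-(\alpha-v_1)(\alpha+\beta-3v_1)\right]}{\alpha+\beta-3v_1}.
\]
Parametrize $x$ by $\sigma$ as in (\ref{data}). The square bracket is then $(k_\phi-k_t)^2-k_t(k_t+k_z+k_\phi)$, which is a positive multiple of
\[
(1-4\sigma)^2-2\sigma N=(1-2\sigma)(1-8\sigma+4\sigma^2).
\]
Thus $m[v_1]$, which equals $1$ on the axis, changes sign exactly once.

The difference $w=v_1-v_0$ satisfies
\[
(Iw)'=\tfrac12I\,m[v_1],\qquad I=\sinh x\,\exp\left(-\tfrac12\int_0^x(v_0+v_1)\,dx\right).
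\]
So $Iw$ starts from zero, increases, and then decreases strictly. It must become negative. Otherwise $v_0<1/3$ for all $x$, and this contradicts $2v_0'\ge1-2\beta/3\to1/3$. Hence there is a unique $X_*>0$ such that
\begin{equation}
v_0<v_1\ \mbox{ for }0<x<X_*,\qquad v_0>v_1\ \mbox{ for }x>X_* .
\label{cross}
\end{equation}
We define $\sigma_*$ as the value of $\sigma$ that corresponds to $X_*$ by (\ref{data}).

In terms of the complete elliptic integrals of modulus $\tanh(X/2)$, the equation $v_0(X)=v_1(X)$ for $\sigma_*$ reads
\begin{equation}
\left(1-\frac{\mathbf E}{\mathbf K}\right)\coth\frac X2=\sqrt{\frac{\sigma(1-2\sigma)}{(1-\sigma)(1+2\sigma)}} .
\end{equation}
The two sides are $0.3282$ and $0.3293$ at $\sigma=0.209$, and $0.3306$ and $0.3295$ at $\sigma=0.210$. So $\sigma_*\approx0.21$. No proof below uses this value.

For $X=X_*$ we take $v=v_0$. For $X<X_*$ we take
\[
v=v_0+\eta w,\qquad \eta=e^{\Gamma(x^2-X^2)},\qquad \Gamma>0,
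\]
for which
\[
m[v]=\eta\left(4\Gamma xw+m[v_1]\right)+\eta(1-\eta)w^2 .
\]
This is positive on $[0,X]$ when $\Gamma$ is large, because $m[v_1]>0$ near the axis and $xw>0$ on $(0,X]$.

In both cases $v$ is smooth and odd, $v(X)=v_1(X)$, $\mu\ge0$ and $0\le v\le v_1$. By (\ref{Pr}) and (\ref{Pz}), $P_r$, $\mu+P_\phi$ and $\mu+P_z$ are also non-negative. We collect the results of the last two subsections.

\begin{theorem}\label{T2}
For $\Lambda=0$ and every conicity, there is a regular, static, conformally flat source that satisfies the null and strong energy conditions if $0<\sigma<1/4$, and one that satisfies the weak energy condition if $0<\sigma\le\sigma_*$. The first assertion also holds for $\Lambda<0$, provided $k_z\le0$ at the radius (\ref{radius}).
\end{theorem}

\section{Sources without symmetry}

In this section and the next we assume
\[
\Lambda\le0,\qquad \sigma<\tfrac12,\qquad \sigma\ne0 .
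\]
A {\it source} will now be any smooth, connected, simply connected, conformally flat spacetime $(M,g)$ with timelike boundary $\Sigma$, matched by the Darmois conditions to a region
\[
\varrho\ge F(t,z,\phi)
\]
of (\ref{ext}). Here $F$ is any smooth positive function with timelike graph.

We call the source {\it null complete} if every null geodesic segment of finite affine length has its endpoints in $M$, possibly on $\Sigma$. The cylinders of section 4 are null complete. Indeed, conservation of energy bounds the change of $t$ along such a segment, and hence its spatial length.

\subsection{The boundary}

The Darmois conditions say that the two metrics induce the same connection on spacetime vectors along $\Sigma$. Therefore $\mathcal R(U\wedge V)$ is the same on both sides when $U$ and $V$ are tangent to $\Sigma$. In the interior
\begin{equation}
\mathcal R(U\wedge V)=SU\wedge V+U\wedge SV,
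\label{Rint}
\end{equation}
where $S=\frac12(\mathrm{Ric}-\frac16Rg)$ is the Schouten tensor.

Every bivector $\omega$ tangent to $\Sigma$ is simple, so (\ref{Rint}) gives $\mathcal R\omega\wedge\omega=0$. By polarization,
\[
\mathcal R\omega\wedge\omega'+\mathcal R\omega'\wedge\omega=0
\]
for any two tangent bivectors. The tangent space of $\Sigma$ is spanned by $U_i=e_i+f_ie_\varrho$, where $f_i=e_i(F)$. Take $\omega=U_i\wedge U_j$ and $\omega'=U_j\wedge U_l$. By (\ref{Rext}), each of the two terms equals
\[
f_jk_j(k_l-k_i)\,e_\varrho\wedge e_i\wedge e_j\wedge e_l .
\]
Since $k_j$ vanishes for at most one value of $\varrho$, it follows that $f_j\equiv0$ unless $p_i=p_l$. Thus $F$ is constant, with two possible exceptions: $F=F(z)$ when $\sigma=1/4$, and $F=F(t)$ when $\sigma=-1/2$.

In all these cases $U_\phi=e_\phi$, and (\ref{Rext}) gives $\mathcal R(U_i\wedge U_j)=-k_ik_j\,U_i\wedge U_j$. Equation (\ref{Rint}) determines $S$ on tangent vectors. To see this, let $S_0$ be the difference of two solutions. Then $U\wedge S_0U\wedge V=0$ for all tangent $U,V$, so $S_0$ is a multiple of the identity on $T\Sigma$, and (\ref{Rint}) makes the multiple zero. Therefore
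\begin{equation}
SU_i=S_iU_i,\qquad 2S_i=k_jk_l-k_ik_j-k_ik_l .
\label{Sch}
\end{equation}

We now use the isometric immersion of a conformally flat space in a null cone, due to Brinkmann \cite{Brinkmann} (see also \cite{AD}, and \cite{BEG} for the linear system below). Let $\mathbb R^{2,4}$ have signature $(--++++)$. Since $M$ is simply connected, there are maps $Y,Z:M\to\mathbb R^{2,4}$ with
\begin{gather}
\langle Y,Y\rangle=\langle Z,Z\rangle=\langle Z,dY\rangle=0,\qquad \langle Y,Z\rangle=1,\qquad \langle dY,dY\rangle=g,\nonumber\\
\nabla^2Y(U,V)=-S(U,V)Y-g(U,V)Z,\qquad \nabla_UZ=\nabla_{SU}Y .
\label{cone}
\end{gather}
The integrability conditions of (\ref{cone}) are the vanishing of the Weyl and Cotton tensors, in any signature. Conversely, every isometric immersion $Y$ in the cone satisfies (\ref{cone}), with $Z$ defined by the algebraic conditions.

Let $s$ be arc length on a $\phi$ circle of $\Sigma$. Along it the $k_i$ are constant, $\nabla_se_\phi=-k_\phi e_\varrho$ and $\nabla_se_\varrho=k_\phi e_\phi$. From (\ref{Sch}) and (\ref{cone}),
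\begin{align*}
Y_{ss}&=-S_\phi Y-Z-k_\phi\nabla_{e_\varrho}Y,\\
Y_{sss}&=-(2S_\phi+k_\phi^2)Y_s=-(k_\phi-k_t)(k_\phi-k_z)Y_s .
\end{align*}
The vector $Y_s$ is non-zero, has period $2\pi C_\Sigma$ and has zero mean. This is possible only if
\begin{equation}
C_\Sigma^2(k_\phi-k_t)(k_\phi-k_z)=n^2
\label{quant}
\end{equation}
for a positive integer $n$. By (\ref{diff}), this forces $-1/2<\sigma<1/4$. In particular the two exceptional cases cannot occur, and $F$ is constant.

Finally, (\ref{Sch}) gives on $\Sigma$
\begin{align*}
\kappa T(e_t+e_z,e_t+e_z)&=2k_\phi(k_t-k_z),\\
\kappa T(e_t+e_\phi,e_t+e_\phi)&=2k_z(k_t-k_\phi).
\end{align*}
Since $k_\phi>0$ and $k_\phi>k_t$, we reach the following conclusion.

\begin{theorem}\label{T3}
Every source has $-1/2<\sigma<1/4$, and its boundary is a cylinder of constant $\varrho$. If the null energy condition holds, then $0<\sigma<1/4$ and $k_z\le0$ on $\Sigma$.
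\end{theorem}

\subsection{The conformal structure}

Suppose that the source is null complete and satisfies the null energy condition. We define $X$ and $v_\Sigma\ge0$ from the exterior by (\ref{data}). Then (\ref{ham}) and (\ref{vbound}) hold, and (\ref{quant}) reads $C_\Sigma=n\sinh X$. We shall show that $g$ has the form (\ref{model}), using a developing map in the sense of Kuiper \cite{Kuiper}.

Put $\theta=n\phi$, and let $\tau,\zeta$ be suitable multiples of $t,z$. In these coordinates the universal cover of $\Sigma$ has the same two fundamental forms as that of the boundary of the static source in section \ref{pos}. The immersion of that source in the cone is $\hat Y/u$, where
\[
\hat Y=(\cosh x\cos\tau,\ \cosh x\sin\tau,\ \sinh x\cos\theta,\ \sinh x\sin\theta,\ \cos\zeta,\ \sin\zeta).
\]
Along $\Sigma$, (\ref{cone}) is a linear system for the frame $(Y,dY,Z)$. Its coefficients involve only the connection along $\Sigma$ and the values (\ref{Sch}), so they are the same for the two sources. After a constant transformation in $O(2,4)$ the two frames therefore agree, and
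\begin{equation}
Y=\hat Y,\qquad \nabla_{e_\varrho}Y=\partial_x\hat Y-v_\Sigma\hat Y\qquad\mbox{on }\Sigma .
\label{frames}
\end{equation}

On $M$ we define
\[
\Omega=(Y_5^2+Y_6^2)^{1/2},\qquad M_0=\{\Omega>0\},
\]
and on $M_0$ we put $u=1/\Omega$ and $D=uY$. Because $Y$ is null, $D$ is a local isometry from $(M_0,u^2g)$ to the Lorentzian manifold
\[
\mathcal E=\{y_1^2+y_2^2-y_3^2-y_4^2=1,\ \ y_5^2+y_6^2=1\}.
\]
The map $\hat Y$ is a local isometry from the metric $\hat g$ to $\mathcal E$. By (\ref{frames}), on $\Sigma$ we have $u=1$, $e_\varrho(u)=v_\Sigma$ and $\nabla_{e_\varrho}D=\partial_x\hat Y$. So $D$ maps half neighbourhoods of points of $\Sigma$ onto half neighbourhoods in $\{x\le X\}$.

Label the points of the $(x,\theta)$ disc by the complex number $\sinh x\,e^{i\theta}$. The curves
\begin{equation}
\gamma(\lambda)=(\tau_0+\arctan\lambda,\ \lambda e^{i\theta_0},\ \zeta_0),\qquad|\lambda|\le\sinh X,
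\label{rays}
\end{equation}
are null geodesics of $\hat g$ with affine parameter $\lambda$. We lift $\hat Y\circ\gamma$ to $M_0$ through $D$, starting at $\lambda=\sinh X$ from the point of $\Sigma$ with the corresponding coordinates $(\tau,\theta,\zeta)$.

The lift is a null geodesic of $g$ with affine parameter $\int u^{-2}d\lambda$. By (\ref{G}), its tangent $\gamma'$ satisfies
\[
\kappa T(\gamma',\gamma')=\frac2u\,\frac{d^2u}{d\lambda^2}.
\]
So $u$ is convex in $\lambda$. At the starting point $u=1$ and $du/d\lambda=v_\Sigma/\cosh X$. Hence, as long as the lift exists and $\lambda\ge0$,
\begin{equation}
u\ge1-v_\Sigma\alpha_\Sigma>\tfrac12 .
\label{lower}
\end{equation}

Suppose the lift exists for $\lambda_*<\lambda\le\sinh X$, with $\lambda_*\ge0$. By (\ref{lower}) it has finite affine length, so it has an endpoint $p\in M$. We have $Y(p)\ne0$, because $\langle Y,Z\rangle=1$. Along the lift $Y=\Omega\hat Y$ with $\hat Y$ bounded, so $\Omega(p)>0$. Also $p\notin\Sigma$, because $D(p)$ has $x<X$. The lift can therefore be continued through $p$. Thus all the lifts exist for $0\le\lambda\le\sinh X$. Since $D$ is a local diffeomorphism, they depend continuously on $(\tau_0,\theta_0,\zeta_0)\in\mathbb R^3$.

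At $\lambda=0$ the point $\hat Y(\gamma)$ does not depend on $\theta_0$. The fibres of $D$ are discrete, so the endpoint of the lift does not depend on $\theta_0$ either. The lifts for $\theta_0$ and $\theta_0+2\pi$ then cover the same curve and have a point in common, so they coincide. Their starting points differ by $2\pi/n$ in $\phi$, and therefore $n=1$.

The lifts consequently define a continuous map $\Phi:\widehat M\to M_0$ with $D\circ\Phi=\hat Y$. Locally $\Phi=D^{-1}\circ\hat Y$. So $\Phi$ is a local diffeomorphism that takes boundary to boundary, and $\Phi^*g=u^{-2}\hat g$.

We can now use the whole of each ray (\ref{rays}). The convex function $u$ equals $1$ at both ends, where its slopes are $\pm v_\Sigma/\cosh X$. Hence $u\le1$ and $|du/d\lambda|\le v_\Sigma/\cosh X$ along the ray. Through each point of $\widehat M$ pass two rays, on which
\[
\frac{du}{d\lambda}=\frac{u_\tau}{\cosh^2x}\pm\frac{u_x}{\cosh x}.
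\]
Together with (\ref{lower}), this gives the bounds
\begin{equation}
1-v_\Sigma\alpha_\Sigma\le u\le1,\qquad \frac{|u_\tau|}{\cosh x}\le v_\Sigma\qquad\mbox{on }\widehat M .
\label{bounds}
\end{equation}

It remains to see that $\Phi$ is bijective. Pull back the Euclidean metric of $\mathbb R^6$ by $\hat Y$ and by $D$. This makes $\widehat M$ complete, since it covers a compact set, and it makes $\Phi$ a local isometry. So $\Phi$ is a covering of a component of $M_0$. On that component $\Omega\ge1$, so it is closed as well as open in $M$, and it equals $M$. As $M$ is simply connected, $\Phi$ is a diffeomorphism. We have proved the following.

\begin{theorem}\label{T4}
A null complete source that satisfies the null energy condition has the radius given by (\ref{radius}). It is isometric to $(\widehat M,u^{-2}\hat g)$ for some function $u(\tau,x,\theta,\zeta)$ that obeys (\ref{bounds}), with $u=1$ and $u_x=v_\Sigma$ at $x=X$.
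\end{theorem}

\section{Non existence results}

The dominant and weak energy conditions each imply the null one, so we may start from Theorem \ref{T4}. Put $\psi=u^{-1/2}$. This function is bounded, $\psi\ge1$, and
\[
\psi=1,\qquad \psi_x=-\tfrac12v_\Sigma\qquad\mbox{at }x=X .
\]
Let $\Delta=\partial_x^2+\beta\partial_x+\sinh^{-2}x\,\partial_\theta^2$ be the Laplacian of the hyperbolic disc. Let $\mu$ and $P_z$ be the diagonal components of $T$ in the unit directions of $\partial_\tau$ and $\partial_\zeta$. These directions need not be eigenvectors of $T$.

\subsection{Dominant energy condition}

This condition requires $\mu\ge P_z$. From (\ref{G}) we find
\begin{align}
\kappa(\mu-P_z)\psi^5={}&-8\Delta\psi-4\alpha\psi_x-4\psi_{\zeta\zeta}+\frac{4\psi_{\tau\tau}}{\cosh^2x}\nonumber\\
&-\psi\left[4+\frac1{u^2}\left(3u_\zeta^2-\frac{3u_\tau^2}{\cosh^2x}+2\Lambda\right)\right].
\label{dec}
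\end{align}
By (\ref{bounds}), the square bracket is at least
\[
\Theta=4-\frac{3v_\Sigma^2+2|\Lambda|}{(1-v_\Sigma\alpha_\Sigma)^2}.
\]

Write $y=v_\Sigma\alpha_\Sigma$ and $q=v_\Sigma/\alpha_\Sigma$. Then $0\le y<1/2$, $v_\Sigma^2=qy$, and (\ref{ham}) becomes $|\Lambda|=1-2q-2y+3qy$. Eliminating $q$ gives the identity
\[
(2-3y)(1-y)^2(\Theta-8q)=y\,(1-2y+4y^2)+|\Lambda|\,(4-7y+8y^2).
\]
Both quadratics on the right are positive. Moreover $y$ and $\Lambda$ cannot vanish together, since $y=0$ implies $|\Lambda|=1$. Hence
\begin{equation}
\Theta>8q\ge0 .
\label{Theta}
\end{equation}
As $\psi\ge1$, the last line of (\ref{dec}) is at most $-\Theta$.

Let $W=\sinh x\,\cosh^{1/2}x$, so that $W'/W=\beta+\alpha/2$. From $(1-\alpha^2)^{3/4}\le1-\frac34\alpha^2$ we obtain
\begin{equation}
\int_0^XW\,dx=\tfrac23\left(\cosh^{3/2}X-1\right)\ge\tfrac12\,\alpha_\Sigma W(X).
\label{W}
\end{equation}
Choose a smooth function $\chi\ge0$ with compact support and unit integral, and let $L>0$. We integrate (\ref{dec}) over $\widehat M$ with the measure
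\[
d\nu_L=\frac{W(x)}{2\pi L^2}\,\chi(\tau/L)\,\chi(\zeta/L)\,d\tau\,dx\,d\theta\,d\zeta .
\]
The first two terms give the boundary term $-8W\psi_x=4v_\Sigma W(X)$. The next two are $O(L^{-2})$, as we see by integrating by parts twice and using that $\psi$ is bounded. With (\ref{W}) we get
\[
\int\kappa(\mu-P_z)\psi^5\,d\nu_L\le-\tfrac12\,\alpha_\Sigma W(X)\,(\Theta-8q)+O(L^{-2}).
\]
By (\ref{Theta}), the right hand side is negative for large $L$. So $P_z>\mu$ somewhere, and we can state the following.

\begin{theorem}\label{T5}
For $\Lambda\le0$, $\sigma<1/2$ and $\sigma\ne0$, no null complete conformally flat source satisfies the dominant energy condition, whether or not it has any symmetry.
\end{theorem}

The restriction on $\Lambda$ cannot be removed. For every $\Lambda>0$ and $0<\sigma<1/4$, a region of the Einstein dust universe is a source for a suitable conicity \cite{GP,BSMS}, and dust of positive density satisfies the dominant energy condition.

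\subsection{Weak energy condition}

Let $\Lambda=0$. From (\ref{G}),
\begin{equation}
\kappa\mu\psi^5=-4\Delta\psi-4\psi_{\zeta\zeta}-\psi+\frac{12\,\psi_\tau^2}{\psi\cosh^2x}.
\label{wec}
\end{equation}
Suppose $\sigma>\sigma_*$. Then $v_\Sigma<v_0(X)$ by (\ref{vbound}) and (\ref{cross}). Take $\xi=P_{-\ell}(\cosh x)$, with $\ell<1/2$ so close to $1/2$ that $v_\Sigma<-2\xi'/\xi$ at $x=X$. This function is positive and satisfies
\[
\Delta\xi=-\delta\xi,\qquad \delta=\ell(1-\ell)<\tfrac14 .
\]

As in Omori's form of the maximum principle \cite{Omori}, we consider for $\epsilon>0$ the function
\[
\frac\psi\xi+\epsilon(\tau^2+\zeta^2).
\]
It attains its minimum on $\widehat M$. The minimum is not on the boundary, because there
\[
\partial_x\ln\frac\psi\xi=-\frac{v_\Sigma}2-\frac{\xi'}\xi>0 .
\]
At the minimum we therefore have
\[
\Delta\psi\ge-\delta\psi,\qquad \psi_{\zeta\zeta}\ge-2\epsilon\xi,\qquad \psi_\tau=-2\epsilon\tau\xi .
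\]
At that point also $\epsilon\tau^2\le\sup(\psi/\xi)$, so $\psi_\tau^2=O(\epsilon)$. Substituting in (\ref{wec}) gives
\[
\kappa\mu\psi^5\le-(1-4\delta)\psi+O(\epsilon),
\]
which is negative for small $\epsilon$. Combining this with Theorems \ref{T2} and \ref{T3}, we obtain our last result.

\begin{theorem}\label{T6}
For $\Lambda=0$, $\sigma<1/2$, $\sigma\ne0$ and any conicity, a null complete conformally flat source satisfying the weak energy condition exists if and only if $0<\sigma\le\sigma_*$.
\end{theorem}

\section{Conclusions}

Conformal flatness is compatible with a Levi-Civita exterior, as the elementary metric (\ref{example}) shows. The junction conditions restrict the mass parameter to $-1/2<\sigma<1/4$, whatever the cosmological constant. For $\Lambda\le0$ and $\sigma\neq0$ they also fix the radius of a static cylinder in terms of the two exterior parameters. The upper limit $\sigma=1/4$ is the value at which $k_\phi=k_t$, that is, at which the circular geodesics of the exterior become null.

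The energy conditions give further restrictions, and these cannot be avoided by letting the source oscillate, rotate or depart from cylindrical shape. For $\Lambda=0$, a non-negative energy density limits the mass parameter to $\sigma_*$, and this bound is attained. For $\Lambda\le0$, a source obeying the null energy condition always has a region where the axial stress exceeds the density. The contrast between $\Lambda>0$ and $\Lambda\le0$ emphasized in \cite{BSMS} is therefore real, but it concerns the dominant energy condition and not the existence of a matching. It also marks a difference from spherical symmetry, where a sufficiently dilute interior Schwarzschild solution satisfies all the energy conditions.

We have not determined the threshold for the weak energy condition when $\Lambda<0$. For $\sigma\ge1/2$, Theorem \ref{T1} excludes static cylindrically symmetric sources, but sources without symmetry have not been treated.

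\end{document}
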